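\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The symmetrization of a $\Xi$-coalescent and Wright-Fisher models with arbitrary bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez Casanova, Mir\'o Pina and Siri-J\'egousse proved that the exchangeable coalescents with symmetric rates are parametrized by measures on the non negative integers. We attach such a measure to every $\Xi$-coalescent: exactly one symmetric coalescent has the same total rates, and it has stochastically fewer blocks. With $b\ge4$ lineages, the $\ell^1$ distance between the rates of the two processes is at most $\frac13b(b-1)(b-3)(\lambda_{4,(3,1)}-\lambda_{4,(2,2)})$, and the constant is optimal for every $b$. The characterization of symmetric coalescents is the case where this bound vanishes. We also determine all the $\Xi$-coalescents that are limits of Wright-Fisher genealogies, with no assumption on the population sizes. They satisfy $\lambda_{4,(2,2)}\le\lambda_{4,(3,1)}\le\frac32\lambda_{4,(2,2)}$, and the two cases of equality are the symmetric and the subordinated Kingman coalescents.
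\end{abstract}

\section{Introduction}

\subsection{Wright-Fisher models with fluctuating population size}

The genealogy of a large Wright-Fisher population is described by the Kingman coalescent \cite{Kingman}. Moderate fluctuations of the population size only change its clock \cite{KK,Mohle}. Severe ones can produce the simultaneous multiple collisions of \cite{MS,S2000}, as observed by Birkner et al.\ \cite{BBMST}, who related recurrent bottlenecks to subordinated Kingman coalescents.

Gonz\'alez Casanova, Mir\'o Pina and Siri-J\'egousse \cite{GMS} studied four regimes, in which a bottleneck of constant size is short or long, and drastic (of bounded size) or soft. Short drastic bottlenecks led them to the symmetric coalescents, which they characterized. Since then, the frequency spectrum of a larger Dirichlet family has been analysed in \cite{GMSS}, and a convergence criterion for models with i.i.d.\ generations has been given in \cite{SW}. Dai Pra et al.\ \cite{DEKW} considered structured populations in which bottlenecks of a prescribed shape, either drastic or soft, occur at a finite rate.

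In this article we address two questions. How far is an arbitrary $\Xi$-coalescent from being symmetric? And which $\Xi$-coalescents can be produced by demography alone? For the second question we use the following model, in which time runs backwards.

\begin{definition}[The Wright-Fisher genealogy]\label{def:WF}
Let $R_1,R_2,\dots$ be random positive integers with an arbitrary joint law. Generation $0$ contains a sample labelled by $[n]=\{1,\dots,n\}$, and generation $g\ge1$ has $R_g$ individuals. Given the sizes, the individuals of generation $g-1$ pick independent uniform parents in generation $g$. We write $\Pi_g$ for the partition of $[n]$ according to ancestors in generation $g$.
\end{definition}

\subsection{The symmetrization of a $\Xi$-coalescent}

Let $\cP_b$ be the set of partitions of $[b]$, let $0_b$ be the partition into singletons, and let $\#\pi$ be the number of blocks of $\pi$. For $\zeta$ in
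$$\Delta=\Big\{\zeta_1\ge\zeta_2\ge\dots\ge0:\ \sum_i\zeta_i\le1\Big\},$$
let $p^b_\zeta$ be the paintbox law on $\cP_b$: each of $b$ balls falls independently in box $i$ with probability $\zeta_i$, and stays alone with the remaining probability $\zeta_0$. Put $\xi^0=(0,0,\dots)$ and $\xi^k=(\frac1k,\dots,\frac1k,0,\dots)$, with $k$ positive entries. By \cite{S2000}, exchangeable coalescents correspond to finite measures $\Xi$ on $\Delta$. When there are $b$ blocks, they merge according to $\pi\in\cP_b\setminus\{0_b\}$ at rate
\begin{equation}\label{eq:rates}
\lambda_\pi=\Xi(\{\xi^0\})\one_{\{\#\pi=b-1\}}+\int_\Delta p^b_\zeta(\pi)\,\mu(d\zeta),
\qquad \mu(d\zeta)=\one_{\{\zeta\ne\xi^0\}}\frac{\Xi(d\zeta)}{\sum_{i\ge1}\zeta_i^2}.
\end{equation}
We write $\lambda_{b,(k_1,\dots,k_r)}$ for this rate when $\pi$ has block sizes $k_1,\dots,k_r$. The total rate is $\lambda_b=\sum_{\pi\ne0_b}\lambda_\pi$.

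A coalescent is \emph{symmetric} if $\lambda_\pi$ depends only on $b$ and $\#\pi$. Theorem 1.3 of \cite{GMS} states that this happens exactly when
\begin{equation}\label{eq:sym}
\Xi=F(0)\delta_{\xi^0}+\sum_{k\ge1}\frac{F(k)}k\delta_{\xi^k}
\end{equation}
for a measure $F$ on $\Z_+$ such that
\begin{equation}\label{eq:F}
F(0)+\sum_{k\ge1}\frac{F(k)}k<\infty.
\end{equation}
Its proof is based on the non negative number
$$D:=\lambda_{4,(3,1)}-\lambda_{4,(2,2)}.$$
Our main result extends this theorem to all exchangeable coalescents. We use the notation $(k)_b=k(k-1)\cdots(k-b+1)$.

\begin{theorem}\label{thm:main}
Consider any $\Xi$-coalescent.
\begin{enumerate}
\item[(i)] There is a unique measure $F$ on $\Z_+$ satisfying \eqref{eq:F} and
\begin{equation}\label{eq:total}
\lambda_b=F(0)\binom b2+\sum_{k\ge1}F(k)\Big(1-\frac{(k)_b}{k^b}\Big)\qquad\text{for all }b\ge2.
\end{equation}
\end{enumerate}
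Thus the symmetric coalescent associated with $F$ has the same total rates. We call it the \emph{symmetrization} and mark its quantities with a star.
\begin{enumerate}
\item[(ii)] For every $b\ge3$,
\begin{equation}\label{eq:main}
\sum_{\pi\in\cP_b\setminus\{0_b\}}|\lambda_\pi-\lambda^*_\pi|\ \le\ \frac{b(b-1)(b-3)}3\,D.
\end{equation}
For every $b\ge4$ the constant is the best possible. For $b=4$ equality always holds.
\item[(iii)] The block-counting processes, started from any $n\in\N$, can be coupled so that $N^*_t\le N_t$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Taking $D=0$ in (ii) gives back the characterization \eqref{eq:sym}. Part (iii) gives a second, variational, characterization: the symmetric coalescents are the fastest among all coalescents with given total rates. To state it, let $T_n$ and $L_n$ be the height and the total length of the tree of a sample of size $n$.

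\begin{corollary}\label{cor:tree}
Let $\Xi\ne0$. Then $T_n^*$ and $L_n^*$ are stochastically smaller than $T_n$ and $L_n$, and
$$\E(T_4)-\E(T_4^*)=\frac{D}{2\lambda_2\lambda_4},$$
which vanishes only for symmetric coalescents. The total variation distance between the laws of the two $\cP_n$-valued processes started from $0_n$ is at most
$$\frac D6\sum_{b=4}^n\frac{b(b-1)(b-3)}{\lambda_b}.$$
\end{corollary}

The measure $F$ can be computed from the total rates.

\begin{proposition}\label{prop:inv}
Let $f(z)=\sum_{b\ge2}\lambda_b(-z)^b/b!$. Then $F(0)=\Xi(\{\xi^0\})$ and
$$F(k)=-\frac{(-k)^k}{k!}\big(f^{(k)}(k)+f^{(k+1)}(k)\big),\qquad k\ge1.$$
\end{proposition}

For the Bolthausen-Sznitman coalescent we have $\lambda_b=b-1$, so $f+f'=1-e^{-z}$ and
$$F(k)=\frac{k^ke^{-k}}{k!}\sim\frac1{\sqrt{2\pi k}}.$$
This explains the observation of \cite{GMS} that $F(k)=k^{-1/2}$ yields total rates of the Bolthausen-Sznitman order. Since $\sum_kF(k)=\infty$, the symmetrization comes down from infinity \cite[Proposition 1.6]{GMS}, whereas the Bolthausen-Sznitman coalescent does not.

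Two ingredients of Theorem \ref{thm:main} come from other fields. For a single finite paintbox, the existence in (i) amounts to a known fact: the convex hull of the image of the simplex under the elementary symmetric polynomials is spanned by the images of the uniform vectors. It goes back to Bollob\'as \cite{Bol}, see also \cite{ABDR}. We reprove it by randomizing the classical operation that merges or equalizes two coordinates, because (ii) and (iii) need further properties of this operation. Moreover, the integrand of $D$ was used by Batu and Canonne \cite{BC} to test whether a distribution is uniform on its support. Their stability estimate compares $\zeta$ with a single uniform vector and involves a cube root, while \eqref{eq:main} compares partitions, allows mixtures and is linear.

\subsection{Genealogies of Wright-Fisher models with arbitrary bottlenecks}

Two lineages pass through a generation of size $k\ge2$ without merging with probability $e^{-c_k}$, where $c_k=\log\frac k{k-1}$. This suggests drawing such a generation as a gap of length $c_k$.

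\begin{definition}[Profiles]\label{def:profile}
A profile is a compact set $w\subset[0,\infty)$ containing $0$, with length $|w|=\max w$, such that every component of $[0,|w|]\setminus w$ (a gap) has length $c_k$ for some $k\ge2$. We give the set of profiles the Hausdorff topology and denote by $\W$ its one-point compactification. The added point is $\dagger$, with $|\dagger|=\infty$, and we put $o=\{0\}$.
\end{definition}

A finite sequence of sizes $(k_1,\dots,k_l)$, called a \emph{word}, defines the profile $\{0,c_{k_1},c_{k_1}+c_{k_2},\dots\}$, or $\dagger$ if one of its letters is $1$. Lineages cross a profile from left to right. On the set $w$ each pair merges at rate one. At a gap of length $c_k$ the lineages are thrown into $k$ equal boxes, and those in the same box merge. At $\dagger$ all lineages merge. Let $Q_w$ be the resulting transition matrix on $\cP_n$ (see Section \ref{sec:top}), and let $\cK$ be the generator of the Kingman coalescent. We leave $n$ out of the notation.

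\begin{definition}[Demographic coalescents]
The demographic coalescent associated with a finite measure $\Theta$ on $\W$ has, for each $n$, the generator
$$G_\Theta=\int_\W H(w)\,\Theta(dw),\qquad H(w)=\frac{Q_w-I}{1-e^{-|w|}}\ \text{ for }w\ne o,\qquad H(o)=\cK.$$
\end{definition}

These rates are exchangeable and consistent, so they define a $\Xi$-coalescent. We say that a $\Xi$-coalescent is a \emph{Wright-Fisher limit} if there are models as in Definition \ref{def:WF}, indexed by $N$, and numbers $\tau_N\to\infty$ such that, for every $n$, $\{\Pi^N_{\lfloor\tau_Nt\rfloor}\}_{t\ge0}$ converges to its restriction to $[n]$.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item[(i)] A $\Xi$-coalescent is a Wright-Fisher limit in the sense of finite dimensional distributions if and only if it is a demographic coalescent.
\item[(ii)] It is a Wright-Fisher limit in the Skorokhod $J_1$ topology if and only if it is symmetric.
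\item[(iii)] Every demographic coalescent satisfies
$$\lambda_{4,(2,2)}\le\lambda_{4,(3,1)}\le\tfrac32\lambda_{4,(2,2)}.$$
Equality holds on the left if and only if it is symmetric. Equality holds on the right if and only if it is a Kingman coalescent time-changed by an independent subordinator, which may jump to $+\infty$.
\end{enumerate}
\end{theorem}

No independence or stationarity of the sizes is assumed. For a $\Lambda$-coalescent, $\lambda_{4,(2,2)}=0$ and $\lambda_{4,(3,1)}=\int u(1-u)\Lambda(du)$, so it is a Wright-Fisher limit only if $\Lambda$ is carried by $\{0,1\}$. In particular, no demography produces a Beta-coalescent.

When the demography consists of i.i.d.\ cycles, Theorem \ref{thm:cycles} gives a necessary and sufficient condition for convergence, and Proposition \ref{prop:forward} treats the frequency process. Table \ref{tab} shows where the families of \cite{GMS} lie in the classification. Unlike $F$, the measure $\Theta$ is not unique, since for instance $Q_{(2,2)}=\frac12(Q_{(2)}+Q_\dagger)$. We do not claim that the inequalities in (iii) are sufficient.

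\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Profiles other than $o$ & Limiting genealogies\\
\hline
One-letter words $(k)$ & Symmetric coalescents\\
Constant words $(k,\dots,k)$ & Drastic bottleneck coalescents\\
Intervals $[0,\sigma]$ and $\dagger$ & Subordinated Kingman coalescents\\
All of $\W$ & All Wright-Fisher limits\\
\hline
\end{tabular}
\caption{Limiting genealogies according to the profiles that carry $\Theta$.}\label{tab}
\end{table}

\subsection{Outline}
Section \ref{sec:sym} contains the proofs of Theorem \ref{thm:main} and its consequences. The main work is the optimal constant, in Section \ref{sec:opt}. Section \ref{sec:top} establishes the properties of $\W$. They are used in Section \ref{sec:WF} to prove the convergence results and Theorem \ref{thm:class}.

\section{The symmetrization}\label{sec:sym}

We give $\Delta$ the topology of coordinatewise convergence. It is compact and $\zeta\mapsto p^b_\zeta$ is continuous \cite[Chapter 2]{Bertoin}. Probability vectors with finite support are dense in $\Delta$, because the dust and the small entries can be replaced by many equal small entries. Let
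\begin{equation}\label{eq:d}
d(\zeta)=\sum_{i\ge1}\zeta_i^3-\Big(\sum_{i\ge1}\zeta_i^2\Big)^2
=\sum_{1\le i<j}\zeta_i\zeta_j(\zeta_i-\zeta_j)^2+\zeta_0\sum_{i\ge1}\zeta_i^3.
\end{equation}
This is $p^4_\zeta(123|4)-p^4_\zeta(12|34)$. Hence $d$ is continuous and $D=\int d(\zeta)\,\mu(d\zeta)$.

\subsection{Existence and uniqueness}

Let $U=\{0\}\cup\{1/k:k\ge1\}$, and write $\xi(0)=\xi^0$ and $\xi(1/k)=\xi^k$. For $x\in U$ we have
$$p^b_{\xi(x)}(0_b)=\phi_b(x):=\prod_{i=1}^{b-1}(1-ix).$$
For a finite probability vector $z$ and $\pi\in\cP_b$ with $r$ blocks, define
\begin{equation}\label{eq:tilde}
\tilde p^{\,b}_z(\pi)=\sum_{i_1,\dots,i_r\text{ distinct}}z_{i_1}\cdots z_{i_r}\Big(\frac{z_{i_1}+\dots+z_{i_r}}r\Big)^{b-r}.
\end{equation}
If $z$ is uniform on its support, then $\tilde p^{\,b}_z=p^b_z$.

\begin{lemma}\label{lem:mix}
For each $\zeta\in\Delta$ there is a unique probability measure $\kappa_\zeta$ on $U$ such that $p^b_\zeta(0_b)=\int\phi_b\,d\kappa_\zeta$ for all $b$. It depends continuously on $\zeta$. The law $p^{*b}_\zeta=\int p^b_{\xi(x)}\kappa_\zeta(dx)$ has the following properties.
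\begin{enumerate}
\item[(a)] $p^{*b}_\zeta(\#\pi\le r)\ge p^b_\zeta(\#\pi\le r)$ for all $r$.
\item[(b)] If $\zeta$ is a finite probability vector, then $p^{*b}_\zeta(\pi)\ge\tilde p^{\,b}_\zeta(\pi)$ for all $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a probability vector on $[M]$. Choose $i\ne j$ with $s=z_i+z_j>0$ and put $y=(z_i-z_j)^2/s^2$. A \emph{move} replaces $(z_i,z_j)$ by $(s,0)$ with probability $y$, and by $(s/2,s/2)$ otherwise. It keeps $s$ and replaces $y$ by a Bernoulli variable with mean $y$. We have
$$z_iz_j=\frac{s^2(1-y)}4,\qquad z_i^a+z_j^a=2\Big(\frac s2\Big)^a\sum_{l\ge0}\binom a{2l}y^l\quad(a\in\N).$$
So a move preserves $z_iz_j$ in mean. It does not decrease $z_i^a+z_j^a$ in mean, and it preserves it when $a\le3$. We draw four consequences.

First, $p^b_z(0_b)$ is an affine function of $z_iz_j$ when $s$ and the other coordinates are fixed, so it is preserved in mean.

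Second, condition on the set of balls falling in box $i$ or $j$ and on the positions of the other balls. The law of this information is unchanged by the move. If the set has $a\ge1$ elements, they form one block with probability $(z_i^a+z_j^a)/s^a$ and two blocks otherwise. Thus $p^b_z(\#\pi\le r)$ does not decrease in mean.

Third, consider the terms of \eqref{eq:tilde}. Those using neither $i$ nor $j$ are unchanged, and those using both are constant multiples of $z_iz_j$. The others pair up into non negative multiples of $z_i(z_i+c)^{b-r}+z_j(z_j+c)^{b-r}$ with $c\ge0$. Thus $\tilde p^{\,b}_z(\pi)$ does not decrease in mean.

Fourth, $\sum z_l^2$ and $\sum z_l^3$ are preserved in mean. So $d(z)$ decreases in mean by the variance of the new value of $\sum z_l^2$, which is $s^4y(1-y)/4=z_iz_j(z_i-z_j)^2$.

Start from $Z_0=\zeta$, a finite probability vector, and at each step move a pair that maximizes this last quantity. By \eqref{eq:d}, $\E\,d(Z_{t+1})\le(1-M^{-2})\,\E\,d(Z_t)$. Any subsequential limit in law of $Z_t$ therefore satisfies $d=0$, so it is uniform on its support. Let $\kappa_\zeta$ be the law of the inverse of the size of this support. The first three consequences give the required identity, (a) and (b).

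As $\phi_b$ has degree $b-1$, the moments of $\kappa_\zeta$ are fixed linear combinations of the continuous functions $p^b_\zeta(0_b)$. This gives uniqueness. Since $U$ is compact, it also gives existence for every $\zeta\in\Delta$ by density, and continuity. Property (a) passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Set $F(0)=\Xi(\{\xi^0\})$ and $F(k)=\int\kappa_\zeta(\{1/k\})\,\mu(d\zeta)$ for $k\ge1$. The case $b=2$ of Lemma \ref{lem:mix} reads $\int x\,\kappa_\zeta(dx)=\sum\zeta_i^2$, so the sum in \eqref{eq:F} equals $\Xi(\Delta)$. The symmetric coalescent associated with $F$ has rates
\begin{equation}\label{eq:star}
\lambda^*_\pi=\Xi(\{\xi^0\})\one_{\{\#\pi=b-1\}}+\int p^{*b}_\zeta(\pi)\,\mu(d\zeta).
\end{equation}
Summing over $\pi\ne0_b$ gives \eqref{eq:total}.

For uniqueness, the right-hand side of \eqref{eq:total} is the integral of the polynomial $(1-\phi_b(x))/x$ against the finite measure $F(0)\delta_0+\sum_kk^{-1}F(k)\delta_{1/k}$. This polynomial has degree $b-2$. So the total rates determine the moments of that measure, and hence $F$.
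\end{proof}

\subsection{The optimal constant}\label{sec:opt}

Inequality \eqref{eq:main} will follow by integration from the next statement.

\begin{proposition}\label{prop:TV}
For $\zeta\in\Delta$ and $b\ge4$,
$$\sum_{\pi\in\cP_b}\big(p^b_\zeta(\pi)-p^{*b}_\zeta(\pi)\big)_+\le\frac{b(b-1)(b-3)}6\,d(\zeta).$$
\end{proposition}

We need two tools. The first is the negative association of random permutations, due to Joag-Dev and Proschan \cite{JP}. If $(X_1,\dots,X_r)$ is a uniform permutation of $r$ fixed numbers and $f_1,\dots,f_r$ are non negative and non decreasing, then
\begin{equation}\label{eq:NA}
\E\prod_lf_l(X_l)\le\prod_l\E f_l(X_l).
\end{equation}
The second is an inequality between moments.

\begin{lemma}\label{lem:mom}
Let $t,u,v$ be independent random variables on $[0,1]$ with densities $1$, $3u^2$ and $2v$. For $x\ge y\ge0$ and $k\in\Z_+$,
$$\E\big[(u(y+(x-y)v)+yt)^k\big]\le\E\big[(xt+yu)^k\big].$$
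\end{lemma}

\begin{proof}
The two variables are $(x-y)uv+y(u+t)$ and $(x-y)t+y(u+t)$. By the binomial formula it suffices to show, for $a,c\in\Z_+$, that $\E[(t^a-u^av^a)(u+t)^c]\ge0$. This expectation equals
$$3\iint_{[0,1]^2}\Big(u^2t^a-\frac2{a+2}u^{a+2}\Big)(u+t)^c\,du\,dt
=\frac3{a+c+4}\int_0^1\varphi(\rho)(1+\rho)^c\,d\rho,$$
where we have cut the square along its diagonal, put $\rho=\min(u,t)/\max(u,t)$, and
$$\varphi(\rho)=\rho^a+\rho^2-\frac2{a+2}(1+\rho^{a+2}).$$
On $(0,1)$ we have $\varphi'(\rho)=a\rho^{a-1}+2\rho-2\rho^{a+1}\ge0$. Moreover,
$$\int_0^1\varphi(\rho)\,d\rho=\frac{a(a-1)(a+4)}{3(a+1)(a+2)(a+3)}\ge0.$$
Since $(1+\rho)^c$ is also non decreasing, Chebyshev's integral inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TV}]
By continuity we may assume that $\zeta$ is a probability vector with finitely many positive entries $x_1,\dots,x_M$. By Lemma \ref{lem:mix}(b), it is enough to bound
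$$\Sigma:=\sum_{\pi\in\cP_b}\big(p^b_\zeta(\pi)-\tilde p^{\,b}_\zeta(\pi)\big)_+.$$
Let $\E_m$ be the expectation when $m$ balls are thrown according to $\zeta$. Let $A_i$ be the number of balls in box $i$, and let $\cI$ be the set of occupied boxes. For $x\ge y$ put
$$B_0=B_1=0,\qquad B_a(x,y)=\int_y^xa(a-1)s^{a-2}(s-y)\,ds\quad(a\ge2),$$
and let $\omega(a)=3a/(a+2)$. We are going to prove, in three steps, that
\begin{align}
\Sigma&\le\E_b\Bigg[\frac1{\#\cI}\sum_{i,j\in\cI,\ x_i>x_j}\frac{B_{A_i-1}(x_i,x_j)}{x_i^{A_i-1}}\Bigg]\label{eq:s1}\\
&\le\frac{b(b-1)}6\,\E_{b-2}\Bigg[\frac1{\#\cI}\sum_{i,j\in\cI}(x_i-x_j)_+^2\,\omega(A_j)\Bigg]\label{eq:s2}\\
&\le\frac{b(b-1)}6\,\E_{b-2}\Bigg[\frac1{b-2}\sum_{i,j}(x_i-x_j)_+^2A_iA_j\Bigg].\label{eq:s3}
\end{align}
For $i\ne j$ we have $\E_{b-2}(A_iA_j)=(b-2)(b-3)x_ix_j$. By \eqref{eq:d}, the last expectation is then $(b-3)d(\zeta)$, as required.

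\medskip\noindent\textbf{Step 1.} Fix $\pi$ with block sizes $a_1+1,\dots,a_r+1$, and a set $J$ of $r$ boxes. Let $(X_1,\dots,X_r)$ be a uniform permutation of $(x_i)_{i\in J}$ and let $\bar x=\E X_1$. The contribution of $J$ to $p^b_\zeta(\pi)-\tilde p^{\,b}_\zeta(\pi)$ is
\begin{equation}\label{eq:contrib}
r!\prod_{i\in J}x_i\cdot\Big(\E\prod_lX_l^{a_l}-\bar x^{\,b-r}\Big).
\end{equation}
We construct a monotone minorant of $x^a$ whose mean is exactly $\bar x^a$. Let $h(s)=\E\min(X_1,s)$ and
$$\psi_0=1,\qquad\psi_a(x)=\int_0^xa\,h(s)^{a-1}ds\quad(a\ge1).$$
The function $\psi_a$ is non decreasing, and $0\le\psi_a(x)\le x^a$ because $h(s)\le s$. As $h'(s)=\p(X_1>s)$ almost everywhere, we have for $a\ge1$
$$\E\psi_a(X_1)=\int_0^\infty a\,h(s)^{a-1}h'(s)\,ds=\bar x^a.$$
For $a\ge2$, using $s-h(s)=\E(s-X_1)_+$, we get
\begin{equation}\label{eq:defect}
x^a-\psi_a(x)\le\int_0^xa(a-1)s^{a-2}(s-h(s))\,ds=\frac1r\sum_{j\in J,\ x_j<x}B_a(x,x_j).
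\end{equation}
For $a\le1$ both ends of \eqref{eq:defect} vanish. By \eqref{eq:NA}, $\E\prod_l\psi_{a_l}(X_l)\le\bar x^{\,b-r}$. Since $1-\prod_l\theta_l\le\sum_l(1-\theta_l)$ for $\theta_l\in[0,1]$, it follows that
\begin{align*}
\E\prod_lX_l^{a_l}-\bar x^{\,b-r}
&\le\E\Big[\prod_lX_l^{a_l}-\prod_l\psi_{a_l}(X_l)\Big]\\
&\le\E\Bigg[\Big(\prod_lX_l^{a_l}\Big)\frac1r\sum_{l}\sum_{j\in J,\ x_j<X_l}\frac{B_{a_l}(X_l,x_j)}{X_l^{a_l}}\Bigg].
\end{align*}
This bound is non negative, so it also bounds the positive part. Insert it in \eqref{eq:contrib} and sum over $\pi$ and $J$. A partition $\pi$ together with an ordering of $J$ is an allocation of the $b$ balls with $\cI=J$, and this allocation has probability $\prod_lX_l^{a_l+1}$. We obtain \eqref{eq:s1}.

\medskip\noindent\textbf{Step 2.} Fix $i,j$ with $x=x_i>y=x_j$. With $t,u,v$ as in Lemma \ref{lem:mom}, direct integration gives, for $a\in\Z_+$,
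$$\frac{B_{a+2}(x,y)}{(a+3)!}=\frac{(x-y)^2}{6}\,\frac{\E[(u(y+(x-y)v))^a]}{a!},\qquad
\frac1{(a+1)!}=\frac{\E t^a}{a!},\qquad\frac{\omega(a+1)}{(a+1)!}=\frac{\E u^a}{a!}.$$
After multiplication by $(x-y)^2/(6\,k!)$, Lemma \ref{lem:mom} therefore becomes
\begin{equation}\label{eq:two}
\sum_{a+c=k+2}\frac{B_a(x,y)}{(a+1)!}\frac{y^c}{(c+1)!}\le\frac{(x-y)^2}6\sum_{a+c=k}\frac{x^a}{(a+1)!}\frac{y^c}{(c+1)!}\,\omega(c+1).
\end{equation}
Fix values of $A_l$, $l\ne i,j$, with sum $b-4-k$, and let $r-2$ be the number of them that are positive. Multiply \eqref{eq:two} by
$$\frac{b!\,xy}r\prod_{l\ne i,j}\frac{x_l^{A_l}}{A_l!}$$
and sum over these values and over $k\ge0$. Reading $A_i=a+1$ and $A_j=c+1$, the left-hand side gives the $(i,j)$ term of \eqref{eq:s1}, which vanishes unless $A_i+A_j\ge4$. As $b!=b(b-1)(b-2)!$, the right-hand side gives the $(i,j)$ term of \eqref{eq:s2}.

\medskip\noindent\textbf{Step 3.} Let $m=b-2$. We prove \eqref{eq:s3} conditionally on $\cI=J$, with $r=\#J\ge2$; both sides vanish for $r=1$. We use the following observation. Suppose $x_i\ge x_{i'}$, and condition on the contents of all other boxes and on $\{A_i,A_{i'}\}=\{p,q\}$ with $p\ge q$. Then $A_i=p$ has probability at least $1/2$, because $(x_i/x_{i'})^{p-q}\ge1$.

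Assume first that $r\ge3$. Fix $j\in J$ and condition also on $A_j$. By the observation, the conditional mean of $A_i$, for $i\in J\setminus\{j\}$, is a non decreasing function of $x_i$. So is $(x_i-x_j)_+^2$. Chebyshev's sum inequality gives
$$\E_m\Big[\sum_i(x_i-x_j)^2_+A_i\,\Big|\,\cI=J,\ A_j\Big]\ge\frac{m-A_j}{r-1}\sum_{i\in J}(x_i-x_j)_+^2.$$
It remains to note that
$$\frac{A_j(m-A_j)}{m(r-1)}\ge\frac{A_j}{A_j+r-1}\ge\frac{\omega(A_j)}r.$$
The first inequality holds because $m\ge A_j+r-1$. The second is equivalent to $(r-3)(A_j-1)\ge0$.

Now let $J=\{i,j\}$ with $x_i>x_j$, and condition on $\{A_i,A_j\}=\{p,q\}$, where $p\ge q\ge1$ and $p+q=m$. Since $\omega$ is increasing, the observation shows that the conditional mean of $\omega(A_j)$ is at most $\frac12(\omega(p)+\omega(q))$. We need this to be at most $2pq/(p+q)$. For $q=1$ the inequality reads $\frac{2p+1}{p+2}\le\frac{2p}{p+1}$, which holds for $p\ge1$. For $q\ge2$ it follows from $\omega(q)\le\omega(p)\le\frac{4p}{p+2}\le\frac{2pq}{p+q}$.
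\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $b\ge4$. The $\ell^1$ distance between the probability measures $p^b_\zeta$ and $p^{*b}_\zeta$ is twice the sum in Proposition \ref{prop:TV}. Integrating against $\mu$ and using \eqref{eq:rates} and \eqref{eq:star} gives \eqref{eq:main}.

By consistency of the rates, $\lambda_b-\lambda_{b-1}=(b-1)\lambda_{b,(2,1,\dots,1)}$ for $b\ge2$, where $\lambda_1=0$. So the rates of binary mergers are also preserved by symmetrization. This settles the case $b=3$.

We turn to optimality. For $b\ge4$ let $\alpha_b=\lambda_{b,(3,1,\dots,1)}$ and $\beta_b=\lambda_{b,(2,2,1,\dots,1)}$. Consistency gives
$$\lambda_{b-1,(2,1,\dots,1)}=\lambda_{b,(2,1,\dots,1)}+\alpha_b+(b-3)\beta_b.$$
Hence $\alpha_b+(b-3)\beta_b$ is preserved, and
\begin{equation}\label{eq:level}
\alpha^*_b=\beta^*_b=\frac{\alpha_b+(b-3)\beta_b}{b-2}.
\end{equation}
There are $\binom b3$ partitions of type $(3,1,\dots,1)$, and $\lambda_b=\lambda^*_b$. Therefore
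$$\sum_{\pi\ne0_b}|\lambda_\pi-\lambda^*_\pi|\ge2\binom b3(\alpha_b-\alpha_b^*)=\frac{b(b-1)(b-3)}3(\alpha_b-\beta_b).$$
For $b=4$ we have $\alpha_4-\beta_4=D$, so equality holds in \eqref{eq:main}. For general $b$, take the $\Lambda$-coalescent with $\Lambda=\delta_\epsilon$. Then $\alpha_b=\epsilon(1-\epsilon)^{b-3}$, $\beta_b=0$ and $D=\epsilon(1-\epsilon)$. Thus $(\alpha_b-\beta_b)/D\to1$ as $\epsilon\to0$.
\end{proof}

\subsection{Block counts, tree length and total rates}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For $l<i$, let $q(i,l)$ be the rate at which the number of blocks jumps from $i$ into $\{1,\dots,l\}$. For $l<j\le i$ we have
$$q(i,l)\le q(j,l)\le q^*(j,l).$$
The first inequality follows by restricting to $j$ of the $i$ lineages, and the second from Lemma \ref{lem:mix}(a). Take $c>\lambda_n$, and run both processes at the times of one Poisson process of rate $c$, with transition kernels $P$ and $P^*$. For $j\le i$ we get $P(i,\{1,\dots,l\})\le P^*(j,\{1,\dots,l\})$ for every $l$, the right-hand side being $1$ when $l\ge j$. Sampling each step by inverting the two distribution functions at the same uniform variable preserves the order.
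\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tree}]
The height and the length are non decreasing functionals of the block-counting process, so the comparisons follow from (iii). The two coalescents have the same rates with two or three blocks, and the same rate from four blocks to three. By \eqref{eq:level}, their rates from four blocks to two differ by $4\alpha_4+3\beta_4-\frac72(\alpha_4+\beta_4)=D/2$. Conditioning on the first jump gives the formula for $\E(T_4)-\E(T_4^*)$.

While the two processes agree, give them the same holding times and couple their jumps optimally. By \eqref{eq:main}, a jump from $b\ge3$ blocks separates them with probability at most $b(b-1)(b-3)D/(6\lambda_b)$. Each value of $b$ is visited at most once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
The value of $F(0)$ was found in the proof of Theorem \ref{thm:main}(i). By \eqref{eq:total},
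$$f(z)=F(0)\frac{z^2}2e^{-z}+\sum_{j\ge1}F(j)\big(e^{-z}-(1-z/j)^j\big).$$
The series converges locally uniformly on $\mathbb C$, because $0\le1-\phi_b(1/j)\le\binom b2/j$. So
$$f+f'=F(0)ze^{-z}-\sum_{j\ge1}F(j)g_j,\qquad g_j(z)=(1-z/j)^j-(1-z/j)^{j-1}.$$
The $k$-th derivative of $ze^{-z}$ vanishes at $k$. We have $g_j^{(k)}=0$ for $j<k$ and $g_k^{(k)}=k!/(-k)^k$. For $j>k$,
$$g_j^{(k)}(k)=\frac{(j)_k}{(-j)^k}\Big[\Big(1-\frac kj\Big)^{j-k}-\frac{j-k}j\Big(1-\frac kj\Big)^{j-k-1}\Big]=0.\qedhere$$
\end{proof}

\section{The topology of profiles}\label{sec:top}

Fix $n$. For matrices on $\cP_n$, let $\|\cdot\|$ be the largest $\ell^1$ norm of a row. Let $P_k$ be the transition matrix of one generation of size $k$. Constants $C$ depend only on $n$.

We first make the definition of $Q_w$ precise. Attach to each gap of length $c_k$ an independent partition with law $p^n_{\xi^k}$. For each pair $i<j\le n$, place on $w$ an independent Poisson process with Lebesgue intensity, whose points carry the partition merging only $i$ and $j$. Since $1/k\le c_k$, the expected number of these partitions that differ from $0_n$ is at most $\binom n2|w|$. We apply them from left to right to the current blocks, ranked by their least elements, and call the transition matrix $Q_w$. We put $Q_\dagger=P_1$. For a word, $Q_{(k_1,\dots,k_l)}=P_{k_1}\cdots P_{k_l}$. In all cases two lineages remain distinct with probability $e^{-|w|}$.

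\begin{lemma}\label{lem:top}
The space $\W$ is compact and metrizable, and non empty words are dense in it. The maps $w\mapsto Q_w$ and $w\mapsto H(w)$ are continuous on $\W$.
\end{lemma}

\begin{proof}
Suppose that profiles $w_j$ converge to a compact set $w$ in the Hausdorff metric. Every gap of $w$ is a limit of gaps of $w_j$, and every non degenerate limit of gaps of $w_j$ is a gap of $w$. As the $c_k$ accumulate only at $0$, the set $w$ is a profile. Hence $\{|w|\le T\}$ is compact for each $T$. It follows that $\W$ is compact and metrizable, and that $w_j\to\dagger$ if and only if $|w_j|\to\infty$.

Let $w^\epsilon$ be obtained from $w\ne\dagger$ by filling the gaps of length at most $\epsilon$. It is within distance $\epsilon$ of $w$, and it is a finite union of intervals, possibly reduced to points. Replace each interval, of length $t$ say, by $\lfloor t/c_M\rfloor+1$ consecutive gaps of length $c_M$. This gives words that converge to $w^\epsilon$ as $M\to\infty$. Since $\dagger$ is the word $(1)$, density follows.

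Both $P_k$ and $e^{c_k\cK}$ equal $I+\cK/k+O(k^{-2})$, so $\|P_k-e^{c_k\cK}\|\le Cc_k^2$. In each filled gap, couple optimally the partition attached to the gap with the one produced by the Poisson points. A union bound gives
\begin{equation}\label{eq:fill}
\|Q_w-Q_{w^\epsilon}\|\le C\epsilon|w|.
\end{equation}
Let $w_j\to w\ne\dagger$ and take $\epsilon$ different from all $c_k$. For large $j$, the profiles $w_j^\epsilon$ and $w^\epsilon$ have the same finite sequence of gap lengths, and the positions of the gaps converge. Hence $Q_{w_j^\epsilon}$, which is of the form $e^{t_0\cK}P_{k_1}e^{t_1\cK}\cdots P_{k_l}e^{t_l\cK}$, converges to $Q_{w^\epsilon}$. With \eqref{eq:fill} this proves continuity at $w$. Continuity at $\dagger$ follows from $\|Q_w-P_1\|\le2(n-1)e^{-|w|}$.

It remains to treat $H$ at $o$. Taking $\epsilon=|w|$ in \eqref{eq:fill} gives $Q_w=I+|w|\cK+O(|w|^2)$, so $H(w)\to\cK$ as $|w|\to0$.
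\end{proof}

\section{Coalescents with arbitrary bottlenecks}\label{sec:WF}

\subsection{Convergence of the genealogies}

Assume that the sequence $R^N_1,R^N_2,\dots$ is the concatenation of i.i.d.\ non empty words $W^N_1,W^N_2,\dots$, called cycles, and let $l^N_i$ be the number of letters of $W^N_i$. We suppose that, for some $m_N\to\infty$ and every $t>0$,
\begin{equation}\label{eq:LLN}
\frac1{\tau_N}\sum_{i\le m_Nt}l^N_i\longrightarrow t\quad\text{in probability}.
\end{equation}
In words, a unit of time contains about $m_N$ cycles. Define a finite measure on $\W$ by
$$\Theta_N(dw)=m_N(1-e^{-|w|})\,\p(W^N_1\in dw).$$

\begin{theorem}\label{thm:cycles}
Assume \eqref{eq:LLN} and consider a $\Xi$-coalescent with generators $G$. The finite dimensional distributions of $\{\Pi^N_{\lfloor\tau_Nt\rfloor}\}_{t\ge0}$ converge to those of this coalescent for every $n$ if and only if $\sup_N\Theta_N(\W)<\infty$ and every weak limit point $\Theta$ of $(\Theta_N)$ satisfies $G_\Theta=G$ for every $n$.
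\end{theorem}

\begin{proof}
Suppose first that $\Theta_N\to\Theta$. The partitions $Z^N_i$ observed at the ends of the cycles form a Markov chain with matrix $I+G_{\Theta_N}/m_N$. By Lemma \ref{lem:top}, $G_{\Theta_N}\to G_\Theta$. So the finite dimensional distributions of $Z^N_{\lfloor m_Nt\rfloor}$ converge to those of the chain generated by $G_\Theta$.

Let $0<\epsilon<t$. By \eqref{eq:LLN}, with probability tending to one, generation $\lfloor\tau_Nt\rfloor$ lies between the ends of cycles $\lfloor m_N(t-\epsilon)\rfloor$ and $\lfloor m_N(t+\epsilon)\rfloor$. The probability of a merger between these two ends is at most $\binom n2(2\epsilon+1/m_N)\Theta_N(\W)$. Hence $\p(\Pi^N_{\lfloor\tau_Nt\rfloor}\ne Z^N_{\lfloor m_Nt\rfloor})\to0$, and the genealogy has the same limit. As $\W$ is compact, sufficiency follows by taking subsequences.

Conversely, assume that the genealogies converge. With probability tending to one, the first $\lfloor m_N/2\rfloor$ cycles end before generation $\lfloor\tau_N\rfloor$. Looking at two lineages, we get
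$$\liminf_{N\to\infty}\Big(1-\frac{\Theta_N(\W)}{m_N}\Big)^{\lfloor m_N/2\rfloor}\ge e^{-\lambda_2}>0.$$
So $\Theta_N(\W)$ is bounded, and the first part shows that $G_\Theta=G$ for every limit point $\Theta$.
\end{proof}

\begin{remark}
For the long bottlenecks of \cite{GMS}, whose durations are $o(N^\alpha)$, take $m_N=\tau_N=N^\alpha$. A cycle is one generation of size $N$, followed by a bottleneck with probability $\eta N^{-\alpha}$. Then $\Theta_N\to\one_{\{\alpha=1\}}\delta_o+\eta(1-e^{-|w|})\nu(dw)$, where $\nu$ is the law of a constant word in the drastic case and of an interval in the soft case.

For short bottlenecks the sizes are i.i.d., cycles have one letter and $m_N=\tau_N$. One-letter words together with $o$ form a copy of $U$, and a measure $\Theta$ carried by this set is determined by $G_\Theta$, by Theorem \ref{thm:main}(i). So the genealogies converge to a $\Xi$-coalescent if and only if, for some $F$ satisfying \eqref{eq:F},
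$$\tau_N\p(R^N_1=k)\to F(k)\ \text{ for all }k\ge1,\qquad\tau_N\E(1/R^N_1)\to F(0)+\sum_{k\ge1}\frac{F(k)}k.$$
This special case also falls within the framework of \cite{MS,SW}.
\end{remark}

\subsection{Classification of the limits}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) Let $G$ denote the generators of a Wright-Fisher limit and fix $t>0$. By compactness, the law of the profile of $(R^N_1,\dots,R^N_{\lfloor\tau_Nt\rfloor})$ has a limit point $\nu_t$. By Lemma \ref{lem:top},
$$e^{tG}(0_n,\cdot)=\int_\W Q_w(0_n,\cdot)\,\nu_t(dw)\qquad\text{for every }n.$$
Let $\Theta_t(dw)=t^{-1}(1-e^{-|w|})\nu_t(dw)$. The case $n=2$ shows that its mass is $(1-e^{-\lambda_2t})/t\le\lambda_2$. Moreover,
$$t^{-1}(e^{tG}-I)(0_n,\cdot)=G_{\Theta_t}(0_n,\cdot).$$
Any limit point $\Theta$ of $\Theta_t$ as $t\to0$ satisfies $G(0_n,\cdot)=G_\Theta(0_n,\cdot)$ for every $n$. These rows contain all the rates, so $G=G_\Theta$.

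Conversely, fix $\Theta$. By Lemma \ref{lem:top} it is the limit of measures $\Theta^j$, each carried by finitely many non empty words. Put $\nu^j(w)=\Theta^j(\{w\})/(1-e^{-|w|})$ and let $l(w)$ be the number of letters of $w$. Let $j=j(N)\to\infty$ so slowly that, for large $N$, all letters are at most $N$ and $\sum_w\nu^j(w)l(w)\le N^{1/4}$. Take $m_N=\tau_N=\sqrt N$. Let a cycle be the word $w$ with probability $\nu^j(w)/\sqrt N$, and the word $(N)$ with the remaining probability. Then $\E(l^N_1-1)\le N^{-1/4}$, which gives \eqref{eq:LLN}. The measure $\Theta_N-\Theta^{j(N)}$ is non negative with mass at most $N^{-1/2}$. So $\Theta_N\to\Theta$, and Theorem \ref{thm:cycles} applies.

\medskip
(ii) Take $n=4$. In a generation of size $k$, each of the seven partitions with two blocks has probability $k(k-1)/k^4$. So in any Wright-Fisher genealogy, the probability that the first jump occurs before rescaled time $1$ and leads to $\pi$ is the same for these seven partitions $\pi$. These events are continuity sets in the $J_1$ topology for the law of a $\Xi$-coalescent. Any $J_1$ limit therefore has $D=0$, and it is symmetric by Theorem \ref{thm:main}.

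Conversely, the symmetric coalescent associated with $F$ is the demographic coalescent with $\Theta=F(0)\delta_o+\sum_kk^{-1}F(k)\delta_{(k)}$. In the construction above we can then use only one-letter words. The genealogy is a Markov chain on a finite set with matrix $I+G_{\Theta_N}/\tau_N$, and $G_{\Theta_N}\to G_\Theta$. This implies convergence in $J_1$ \cite[Theorems 1.6.5 and 4.2.6]{EK}.

\medskip
(iii) The left inequality is $D\ge0$, and its case of equality is given by Theorem \ref{thm:main}. For the right one, let four lineages cross a profile $w$. Let $\gamma(w)$ be the probability that they end with two blocks after a direct jump from four blocks to two. Let $\gamma'(w)$ be the probability that they end with two blocks after passing through three. We put $\gamma(\dagger)=\gamma'(\dagger)=0$.

In the first case the seven outcomes are equally likely. In the second case a uniform pair among three blocks of sizes $2,1,1$ merges, so the result has type $(2,2)$ with probability $1/3$. There are three partitions of type $(2,2)$ and four of type $(3,1)$. Hence
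$$Q_w(0_4,12|34)=\frac{\gamma(w)}7+\frac{\gamma'(w)}9,\qquad Q_w(0_4,123|4)=\frac{\gamma(w)}7+\frac{\gamma'(w)}6,$$
and
$$\frac32\lambda_{4,(2,2)}-\lambda_{4,(3,1)}=\frac1{14}\int_{\W\setminus\{o\}}\frac{\gamma(w)}{1-e^{-|w|}}\,\Theta(dw)\ge0.$$

Clearly $\gamma$ vanishes on intervals. We claim that $\gamma(w)>0$ if $w\ne\dagger$ has a gap. Choose the first gap with $k\le3$ if there is one, and any gap otherwise. The earlier gaps have $k\ge4$ and $\sum1/k<\infty$, so with positive probability there is no merger before the chosen gap. This gap leaves exactly two blocks with positive probability, and they then stay distinct with probability at least $e^{-|w|}$. The claim follows.

So equality holds if and only if $\Theta$ is carried by intervals and $\dagger$. Such measures give exactly the generators
$$a\cK+\int_{(0,\infty]}(e^{\sigma\cK}-I)\,L(d\sigma),\qquad a\ge0,\quad\int(1-e^{-\sigma})L(d\sigma)<\infty,$$
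where $e^{\infty\cK}=P_1$. These are the generators of the subordinated Kingman coalescents.
\end{proof}

\subsection{Duality with the frequency process}

Finally, we run the model with i.i.d.\ cycles forwards in time, reading each cycle from its last letter to its first. There are two types, and each individual takes the type of its parent. Let $X^N_g$ be the frequency of type $1$, with $X^N_0=x$: given the sizes and the past, each individual of generation $g+1$ has type $1$ with probability $X^N_g$, independently. Let $\{X_t\}_{t\ge0}$ be the two-type $\Xi$-Fleming-Viot frequency process \cite{BBMST} of the demographic coalescent associated with $\Theta$, started at $x$. It is the Markov process on $[0,1]$ with $\E(X_t^n\mid X_0=x)=\E(x^{N_t}\mid N_0=n)$.

\begin{proposition}\label{prop:forward}
Assume \eqref{eq:LLN} and $\Theta_N\to\Theta$. Then $\{X^N_{\lfloor\tau_Nt\rfloor}\}_{t\ge0}$ converges to $\{X_t\}_{t\ge0}$ in the sense of finite dimensional distributions. For every $T$, it also converges weakly for the topology of convergence in measure on $[0,T]$.
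\end{proposition}

\begin{proof}
The frequencies $Y_i$ at the ends of the cycles form a Markov chain. Sampling $n$ individuals with replacement at the end of a cycle and tracing their ancestors gives
$$\E(Y_1^n\mid Y_0=x)=\sum_{\pi\in\cP_n}(I+G_{\Theta_N}/m_N)(0_n,\pi)\,x^{\#\pi}.$$
So the transition operator preserves the polynomials of degree at most $n$. On this finite dimensional space its $\lfloor m_Nt\rfloor$-th power converges to the semigroup of $X$. The joint moments of $Y_{\lfloor m_Nt\rfloor}$ thus converge to those of $X$.

Given the sizes, $X^N$ is a martingale, and the case $n=2$ gives $\E(Y_j-Y_i)^2\le(j-i)\Theta_N(\W)/m_N$. By Doob's inequality, the largest displacement of $X^N$ between the ends of cycles $\lfloor m_N(t-\epsilon)\rfloor$ and $\lfloor m_N(t+\epsilon)\rfloor$ has second moment $O(\epsilon+1/m_N)$. With \eqref{eq:LLN} this shows that $X^N_{\lfloor\tau_Nt\rfloor}-Y_{\lfloor m_Nt\rfloor}\to0$ in probability, which proves the first assertion.

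In particular,
$$\lim_{N\to\infty}\E\big|X^N_{\lfloor\tau_Nt\rfloor}-X^N_{\lfloor\tau_Ns\rfloor}\big|=\E|X_t-X_s|\le\sqrt{\Theta(\W)|t-s|}.$$
By dominated convergence, the expected $L^1[0,T]$ distance between the rescaled path and its discretization with mesh $\delta$ has limit $O(\sqrt\delta)$. The same bound holds for $X$, and the discretized paths converge in law. Letting $\delta\to0$ gives weak convergence in $L^1[0,T]$. For paths with values in $[0,1]$, this is the topology of convergence in measure.
\end{proof}

\end{document}
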